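\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathscr A}
\newcommand{\T}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf\Large The sharp range of modulation spaces for the inviscid limit of the derivative Ginzburg--Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $u_t=(\nu+i)\Delta u+\lambda_1\cdot\nabla(|u|^2u)+(\lambda_2\cdot\nabla u)|u|^2+\alpha|u|^{2\delta}u$ on $\R^n$, $n\ge2$, with complex coefficients. For $1\le q\le\infty$ we prove global well-posedness for small data in $M^s_{2,q}$, uniformly in $\nu\in[0,1]$, when
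\[
s\ge\tfrac12,\qquad s>\max\big\{\tfrac{n-1}{q'},\tfrac n{q'}-\tfrac12\big\},\qquad s\ge\tfrac n{q'}-\tfrac1\delta .
\]
For every other $s\ge0$, norm inflation occurs for an open set of coefficients. In particular, the exact condition in $M^s_{2,1}$ is $s\ge1/2$. For $q<\infty$ the inviscid limit holds in the space of the data, and it is uniform on $[0,\infty)$ once the heat flow is applied to the limiting solution. Two more derivatives give the rate $\nu T$ on $[0,T]$.

\medskip\noindent{\bf Mathematics Subject Classification.} 35Q55, 35Q56.

\noindent{\bf Key words and phrases.} Derivative Ginzburg--Landau equation; derivative Schr\"odinger equation; inviscid limit; modulation spaces; norm inflation.
\end{abstract}

\section{Introduction}

This paper concerns the derivative complex Ginzburg--Landau equation
\begin{equation}\label{GL}
u_t=(\nu+i)\Delta u+F(u),\qquad u(0)=u_0,
\end{equation}
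on $[0,\infty)\times\R^n$, where $0\le\nu\le1$ and
\begin{align*}
F(u)&=\lambda_1\cdot\nabla(|u|^2u)+(\lambda_2\cdot\nabla u)|u|^2+\alpha|u|^{2\delta}u\\
&=|u|^2(2\lambda_1+\lambda_2)\cdot\nabla u+u^2\lambda_1\cdot\nabla\bar u+\alpha|u|^{2\delta}u,
\end{align*}
with $\lambda_1,\lambda_2\in\mathbb C^n$, $\alpha\in\mathbb C$ and $\delta\in\{1,2,\dots\}$. At $\nu=0$ it is a derivative Schr\"odinger equation. To pass to the limit $\nu\to0$ one must recover the derivative in $F$ without using the viscosity.

Han, Wang and Guo \cite{HWG} did this for $n\ge3$. They proved uniform global well-posedness for $u_0\in M^s_{2,1}$, $s>3$, with small $L^2$ norm, and convergence in $C([0,T];M^0_{2,1})$ at the rate $\nu T$ for $u_0\in M^4_{2,1}$. For $n=2$ their results are local in time and need data in $M^s_{1,1}$. One-dimensional results are in \cite{WW,HJ}, and a related limit for the Landau--Lifshitz--Gilbert equation is treated in \cite{GH}.

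More is known when $\nu=0$. Improving on \cite{WHH}, Wang \cite{W} proved small data global well-posedness in $M^{1/2}_{2,1}$ for $n\ge3$ and $\lambda_2=0$, and showed that the solution map is not $C^3$ below this regularity. For cubic terms in the plane he needs data in $M^2_{1,1}$, because the maximal function estimate fails logarithmically. Global results for cubic quasilinear flows with smoother Sobolev data, including the planar case, are due to Ifrim and Tataru \cite{IT} and to Ifrim, Pineau and Tataru \cite{IPT}. On the line, the local theory in $M^{1/2}_{2,q}$ was studied by Guo, Ren and Wang \cite{GRW}.

Here we determine the spaces $M^s_{2,q}$, $s\ge0$, in which the uniform global theory holds for all coefficients, in every dimension $n\ge2$. To our knowledge the range is new even for $\nu=0$.

\subsection{Main results}

For $1\le q\le\infty$ put
\[
s_q=\max\Big\{\frac{n-1}{q'},\ \frac n{q'}-\frac12\Big\},\qquad \beta=\max\Big\{0,\,1-\frac2q\Big\}.
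\]
We call $(s,q)$ \emph{admissible} if
\[
{\rm(A1)}\ \ s\ge\frac12,\qquad{\rm(A2)}\ \ s>s_q,\qquad{\rm(A3)}\ \ s\ge\frac n{q'}-\frac1\delta .
\]
Condition (A3) is omitted if $\alpha=0$. A second exponent $r$ is \emph{allowed} if $r>\beta$, or if $r=\beta$ and (A3) is strict or omitted. The choice $r=s$ is always allowed.

The space $X^s$ is defined in \eqref{X}. It does not depend on $\nu$. It embeds in $L^\infty([0,\infty);M^s_{2,q})$, and for $q<\infty$ its elements are continuous in $M^s_{2,q}$.

\begin{thm}\label{th1}
Let $n\ge2$, let $(s,q)$ be admissible and let $r$ be allowed. There are $\varepsilon,C>0$, independent of $\nu\in[0,1]$, with the following property. If $\|u_0\|_{M^s_{2,q}}\le\varepsilon$, then \eqref{GL} has a unique global solution $u_\nu$ with $\|u_\nu\|_{X^s}\le C\varepsilon$. It satisfies
\[
\|u_\nu\|_{X^s}\le C\|u_0\|_{M^s_{2,q}},\qquad \|u_\nu\|_{X^r}\le C\|u_0\|_{M^r_{2,q}},
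\]
and $u_0\mapsto u_\nu$ is $C$-Lipschitz from this ball of $M^s_{2,q}$ to $X^s$.
\end{thm}

\begin{thm}\label{th2}
In Theorem \ref{th1}, with $\varepsilon$ decreased if necessary, let $v$ be the solution for $\nu=0$.

{\rm(i)} If $q<\infty$, then $e^{-it\Delta}v(t)$ converges in $M^s_{2,q}$ as $t\to\infty$, and
\begin{equation}\label{unif}
\lim_{\nu\to0}\ \sup_{t\ge0}\|u_\nu(t)-e^{\nu t\Delta}v(t)\|_{M^s_{2,q}}=0 .
\end{equation}
In particular $u_\nu\to v$ in $C([0,T];M^s_{2,q})$ for every $T<\infty$.

{\rm(ii)} If $r\le s$ and $0\le\theta\le1$, then for all $T>0$ and $\nu\in(0,1]$,
\[
\sup_{0\le t\le T}\|u_\nu(t)-v(t)\|_{M^r_{2,q}}\ls(\nu T)^\theta\|u_0\|_{M^{r+2\theta}_{2,q}} .
\]
\end{thm}

The heat flow cannot be dropped from \eqref{unif}. Indeed, for $\nu>0$ we have $e^{\nu t\Delta}v(t)\to0$ as $t\to\infty$, while the norm of $v(t)$ stays comparable to that of $u_0$.

For $q=1$ we obtain the following form of Theorems 1.1 and 1.2 of \cite{HWG}.

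\begin{cor}\label{cor}
Let $n\ge2$, $s>1/2$ and $u_0\in M^s_{2,1}$. If $\|u_0\|_2$ is small in terms of $\|u_0\|_{M^s_{2,1}}$, then $\|u_\nu\|_{X^s}\ls\|u_0\|_{M^s_{2,1}}$ uniformly in $\nu$, and $u_\nu\to v$ in $C([0,T];M^{1/2}_{2,1})$. If $s\ge2$, then $\|u_\nu-v\|_{C([0,T];M^0_{2,1})}\ls\nu T\|u_0\|_{M^2_{2,1}}$.
\end{cor}

None of the conditions (A1)--(A3) can be relaxed.

\begin{thm}\label{th3}
Let $n\ge2$, $1\le q\le\infty$ and $s\ge0$. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $s<1/2$ and $\Im(\lambda_1+\lambda_2)\ne0$;
\item[\rm(b)] $0<s\le s_q$ and $\Im(2\lambda_1+\lambda_2)\ne0$;
\item[\rm(c)] $\delta\ge3$, $s<n/q'-1/\delta$ and $\Re\alpha>0$.
\end{itemize}
For every $\varepsilon>0$ there are $u_0\in\mathscr S$, $T\in(0,\varepsilon)$ and $\nu_0>0$ such that, for each $\nu\in[0,\nu_0]$, Eq.~\eqref{GL} has a solution $u_\nu\in C([0,T];H^\infty)$ with
\[
\|u_0\|_{M^s_{2,q}}\le\varepsilon,\qquad\|u_\nu(T)\|_{M^s_{2,q}}\ge1/\varepsilon .
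\]
\end{thm}

For $\nu>0$ smooth solutions are unique by the energy method. Also, (A2) implies (A3) when $\delta\le2$. So under the three conditions on the coefficients, and for $s\ge0$, the conclusion of Theorem \ref{th1} holds \emph{if and only if} $(s,q)$ is admissible. In $H^s=M^s_{2,2}$ this means $s>(n-1)/2$ and $s\ge n/2-1/\delta$. Special coefficients may allow a larger range, and we make no claim for $n=1$.

We now explain the proof. The smoothing and maximal function norms of \cite{HWG,W} are replaced by a single weighted $L^2$ norm. The weights are those that are integrable along every curve whose velocity is close to the group velocity. The estimate in this norm comes from the local mass identity, in which viscosity is harmless. It is dual in spirit to Hern\'andez's decomposition of free waves into Lipschitz tubes \cite{He}, and is related to the density--flux arguments of \cite{IT}. It gives a bilinear estimate without logarithmic loss for both solutions and test functions. A different space with this property was constructed for $\nu=0$ by Bejenaru \cite{Be}.

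For $q>1$ we also need the resonance relation. We cut the modulation into intervals of equal length and reduce the cubic estimate to counting lattice points. The power term is handled with $V^2$ spaces \cite{HHK}, localized to unit cubes as in \cite{GRW}. Theorem \ref{th3} rests on Mizohata's obstruction \cite{Mi} and on the ODE approximation of Christ, Colliander and Tao \cite{CCT}.

Sections 2 and 3 contain the linear estimates and Section 4 the nonlinear ones. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections 5, 6 and 7.

\subsection{Notation}

Implicit constants may depend on $n$, the exponents and the coefficients, but never on $\nu$. We write $\la x\ra=(1+|x|^2)^{1/2}$, $1/q+1/q'=1$, and
\[
\|f\|_{M^s_{2,q}}=\big\|\la k\ra^s\|\hat f\|_{L^2(k+[-1/2,1/2)^n)}\big\|_{\ell^q(\Z^n)}\sim\big\|\la k\ra^s\|\Box_kf\|_2\big\|_{\ell^q(\Z^n)}.
\]
The symbols of the $\Box_k$ are the integer translates of one smooth nonnegative function supported in $[-1,1]^n$, and they sum to $1$. The \emph{spectrum} of a function is the support of its spatial Fourier transform. A function is \emph{localized at $k$} if its spectrum lies in $k+[-1,1]^n$, and \emph{band-limited} if its spectrum is bounded. Let $I_1=\{k:|k|_\infty\le1\}$, let $I_N=\{k:N\le|k|_\infty<2N\}$ for $N=2,4,\dots$, and put $P_N=\sum_{k\in I_N}\Box_k$. Set
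\[
G_\nu(t)=e^{(\nu+i)t\Delta},\qquad S(t)=e^{it\Delta},\qquad\A_\nu f(t)=\int_{-\infty}^tG_\nu(t-t')f(t')\,dt'.
\]
Solutions of \eqref{GL}, and $G_\nu\phi$, are extended by zero to $t<0$. For a function of $(t,x)$, $\|\cdot\|_p$ is the norm of $L^p(\R^{1+n})$ and $\tilde u(\tau,\xi)$ is the space-time Fourier transform. The \emph{modulation} is $\sigma=\tau+|\xi|^2$.

\section{Global smooth effect along curves}

Let $c_0=c_0(n)$ be a large constant, fixed in the proof of Lemma \ref{tube}. Let $\mathcal C_k$ be the set of Lipschitz curves $\gamma:\R\to\R^n$ with $|\gamma'-2k|\le c_0$. For Borel functions $W\ge0$ on $\R^{1+n}$ define
\[
[W]_k=\sup_{\gamma\in\mathcal C_k}\int_\R W(t,\gamma(t))\,dt,\qquad\|u\|_{\T_k}=\sup_{[W]_k\le1}\|W^{1/2}u\|_2 ,
\]
and put $\|u\|_{Z_k}=\|u\|_{\T_k}+\|u\|_4$. These quantities are invariant under space-time translations. By truncation, mollification and Fatou's lemma, it suffices to take $W\in C_c^\infty$ in the definition of $\T_k$. Weights $W=W(t)$ show that $\|u\|_{L^\infty_tL^2_x}\le\|u\|_{\T_k}$. So for $u$ localized at $k$, the $Z_k$ norm also controls $L^\infty_{t,x}$ and $L^4_tL^\infty_x$.

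Let $\chi(x)=\la x\ra^{-2n}$, so that $\chi*\chi+|\nabla\chi|\ls\chi$. If $u$ is localized at $k$, a reproducing kernel and the Cauchy--Schwarz inequality give
\begin{equation}\label{loc}
|u|^2+|(\nabla-ik)u|^2\ls\chi*|u|^2 .
\end{equation}

\begin{lem}\label{tube}
Let $u\in C([t_0,\infty);L^2)$ and $f\in L^1_{\rm loc}([t_0,\infty);L^2)$ be localized at $k$, with $u_t=(\nu+i)\Delta u+f$. Then
\[
\|\one_{t\ge t_0}u\|_{\T_k}^2\ls\|u(t_0)\|_2^2+\|\one_{t\ge t_0}uf\|_1 .
\]
\end{lem}

\begin{proof}
We have
\[
\partial_t|u|^2+2\operatorname{div}\Im(\bar u\nabla u)=\nu\Delta|u|^2-2\nu|\nabla u|^2+2\Re(\bar uf).
\]
Hence $\rho=\chi*|u|^2$ satisfies
\begin{equation}\label{mass}
\rho_t+\operatorname{div}(2k\rho+E)\le2\chi*|uf|,\qquad E=2\chi*\Im\big(\bar u(\nabla-ik)u\big)-\nu\nabla\rho .
\end{equation}
By \eqref{loc}, we can choose $c_0$, depending only on $n$, so that $|E|\le c_0\rho$.

Given $0\le W\in C_c^\infty$ with $[W]_k\le1$, define
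\[
b(t,x)=\sup\Big\{\int_0^\infty W(t+h,x+\gamma(h))\,dh:\ \gamma\in\mathcal C_k,\ \gamma(0)=0\Big\}.
\]
Then $b$ is Lipschitz, $0\le b\le1$, and $b=0$ for large $t$. If $|a-2k|\le c_0$, curves that begin with velocity $a$ give
\[
b(t,x)\ge\int_0^hW(t+h',x+h'a)\,dh'+b(t+h,x+ha).
\]
Letting $h\to0$ and optimizing in $a$, we get
\[
b_t+2k\cdot\nabla b+c_0|\nabla b|\le-W\quad\text{a.e.}
\]
Multiplying \eqref{mass} by $b$ and integrating yields
\[
\frac d{dt}\int b\rho\,dx\le-\int W\rho\,dx+C\int|uf|\,dx .
\]
Integrate in time and use $|u|^2\ls\rho$.
\end{proof}

\begin{lem}\label{str}
If $\phi$ and $f$ are localized at $k$, then
\[
\|S(t)\phi\|_{Z_k}+\|G_\nu\phi\|_{Z_k}\ls\|\phi\|_2,\qquad\|\A_\nu f\|_{Z_k}\ls\|f\|_{4/3}.
\]
\end{lem}

\begin{proof}
Since $n\ge2$,
\[
\|G_\nu(t)\phi\|_{L^4_x}\le\|S(t)\phi\|_{L^4_x}\ls\min(1,|t|^{-n/4})\|\phi\|_{4/3}\le|t|^{-1/2}\|\phi\|_{4/3}.
\]
The Hardy--Littlewood--Sobolev inequality gives the $L^4$ bound for $\A_\nu$. With $TT^*$ it gives the bound for $S$, and hence for $G_\nu$. The $\T_k$ bounds then follow from Lemma \ref{tube}.
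\end{proof}

\begin{prop}\label{bil}
If $u$ and $w$ are localized at $k$ and $l$, then
\[
\|uw\|_2\ls\la k-l\ra^{-1/2}\|u\|_{Z_k}\|w\|_{Z_l}.
\]
\end{prop}

\begin{proof}
For $|k-l|\le2c_0$ use the $L^4$ norms. Otherwise let $\gamma\in\mathcal C_k$ and $\tilde\gamma\in\mathcal C_l$. The component of $(\gamma-\tilde\gamma)'$ in the direction $k-l$ is at least $|k-l|$, so $[\chi(x-\gamma(t))]_l\ls|k-l|^{-1}$. Thus $W=\chi*|w|^2$ satisfies
\[
\int W(t,\gamma(t))\,dt=\iint\chi(x-\gamma(t))|w|^2\,dx\,dt\ls|k-l|^{-1}\|w\|_{\T_l}^2 .
\]
This bounds $[W]_k$, and $|w|^2\ls W$ by \eqref{loc}.
\end{proof}

\section{Other linear estimates with $\Box_k$-decomposition}

Fix $0\le\psi\in C_c^\infty(-1,1)$ with $\psi=1$ on $[-1/4,1/4]$ and $\sum_j\psi(\cdot-j)=1$. For $L\ge1$ and $j\in\Z$, let $Q_{L,j}$ have symbol $\psi(\sigma/L-j)$. Then
\begin{equation}\label{avg}
Q_{L,0}w(t)=\int L\check\psi(Lh)S(h)w(t-h)\,dh .
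\end{equation}
Let $Y_k$ be the space of functions localized at $k$ with finite norm
\[
\|w\|_{Y_k}=\|w\|_{Z_k}+\sup_{L\ge1}L^{1/2}\|(1-Q_{L,0})w\|_2 .
\]
A \emph{forcing term} is a function $f$ supported in $t\ge0$ such that each $\Box_kf$ lies in $L^\infty_tL^2_x\cap(L^{4/3}+L^1_tL^2_x)$. For such $f$ put
\[
\|f\|_{Y_k^*}=\sup\{|\la f,w\ra|:\ \|w\|_{Y_k}\le1\}.
\]

\begin{lem}\label{mod}
Let $w$ and $\phi_j$ be localized at $k$, and let $L,H\ge1$.
\begin{itemize}
\item[\rm(a)] If the modulation of $w$ lies in an interval of length $O(L)$, then $\|w\|_{Z_k}\ls L^{1/2}\|w\|_2$. If it lies in $|\sigma|\ls L$, the same bound holds for $\|w\|_{Y_k}$.
\item[\rm(b)] $\|Q_{L,0}w\|_{Z_k}\ls\|w\|_{Z_k}$ and $\sum_{H\le|j|<2H}\|Q_{L,j}w\|_{Z_k}^2\ls H^{-1}\|w\|_{Y_k}^2$.
\item[\rm(c)] $\|\one_{[0,T]}w\|_{Y_k}\ls\|w\|_{Y_k}$, uniformly in $T$.
\item[\rm(d)] $\|\sum_j\one_{J_j}(t)S(t)\phi_j\|_{Y_k}^2\ls\sum_j\|\phi_j\|_2^2$ for disjoint intervals $J_j$.
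\end{itemize}
\end{lem}

\begin{proof}
For (a), write $w=\int e^{i\sigma t}S(t)\phi_\sigma\,d\sigma$ and use Lemma \ref{str} and Cauchy--Schwarz. If $|\sigma|\ls L$, then also $(1-Q_{L',0})w=0$ for $L'\gg L$.

On functions localized at $k$, $S(h)$ is convolution with a kernel of $L^1$ norm $O(\la h\ra^{n+1})$. With \eqref{avg} this gives the first bound in (b). The second follows from (a) and orthogonality.

By \eqref{avg},
\[
\|[Q_{L,0},\one_{[0,T]}]w\|_2\ls\int L|\check\psi(Lh)||h|^{1/2}dh\ \|w\|_{L^\infty_tL^2_x}\ls L^{-1/2}\|w\|_{Z_k},
\]
which proves (c). In (d), the $Z_k$ bound follows from Lemma \ref{str}. The function $a=\sum\one_{J_j}\phi_j$ satisfies $\|a(\cdot-h)-a\|_2^2\ls|h|\sum\|\phi_j\|_2^2$, and \eqref{avg} gives the rest.
\end{proof}

\begin{lem}\label{duh}
For $\phi\in L^2$ and every forcing term $f$,
\[
\|\Box_k(G_\nu\phi+\A_\nu f)\|_{Y_k}\ls\|\Box_k\phi\|_2+\|f\|_{Y_k^*}.
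\]
\end{lem}

\begin{proof}
Away from $\sigma=0$, the Fourier transform of $G_\nu\phi$ is a constant times $\hat\phi/(i\sigma+\nu|\xi|^2)$. With Lemma \ref{str}, this bounds the first term.

The $Y_k$ norm of $u$ is comparable to the supremum of $|\la u,g\ra|$ over functions $g$ of three types:
\begin{enumerate}
\item $g=W^{1/2}h$, where $0\le W\in C_c^\infty$, $[W]_k\le1$ and $\|h\|_2\le1$;
\item $g\in C_c^\infty$ with $\|g\|_{4/3}\le1$;
\item $g=L^{1/2}(1-Q_{L,0})h$, where $L\ge1$, $h\in\mathscr S$ and $\|h\|_2\le1$.
\end{enumerate}
We claim that for any two such functions
\begin{equation}\label{gg}
|\la\A_\nu\Box_kg,g'\ra|\ls1 .
\end{equation}
This says that $\|\A_\nu^*\Box_kg'\|_{Y_k}\ls1$. The lemma then follows from $\la\Box_k\A_\nu f,g'\ra=\la f,\A_\nu^*\Box_kg'\ra$.

The map $g\mapsto\overline{g(-t,-x)}$ preserves each type, commutes with $\Box_k$, and conjugates $\A_\nu$ to $\A_\nu^*$. So in \eqref{gg} we may assume that the type of $g$ is at least that of $g'$. Let $u=\A_\nu\Box_kg$.

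For type 1, Lemma \ref{tube} and translation invariance give $\|u\|_{\T_k}^2\ls\|u\,\Box_kg\|_1\ls\|u\|_{\T_k}$. The middle term is finite because $g\in L^1_tL^2_x$. Hence $\|u\|_{\T_k}\ls1$. For type 2, Lemma \ref{str} gives $\|u\|_{Z_k}\ls1$. For type 3,
\[
|\tilde u|\ls L^{1/2}|\sigma|^{-1}\one_{|\sigma|\ge L/4}|\tilde h| .
\]
Summing Lemma \ref{mod}(a) over dyadic ranges of $|\sigma|$ gives $\|u\|_{Y_k}\ls1$.
\end{proof}

For a right-continuous $u:\R\to L^2$ that vanishes for $t<0$, let
\[
\|u\|_{V^2}^2=\sup_{t_0<t_1<\dots<t_J}\sum_j\|S(-t_j)u(t_j)-S(-t_{j-1})u(t_{j-1})\|_2^2 .
\]
Put $\|u\|_{E_k}=\|u\|_{Y_k}$ for $k\in I_1$, and $\|u\|_{E_k}=\|u\|_{Y_k}+\|u\|_{V^2}$ otherwise. Define
\begin{align*}
\|u\|_{X_N}&=\big\|\|\Box_ku\|_{E_k}\big\|_{\ell^q(I_N)}+\sup_{L\ge1,\ j\ne0}|j|L^{1/2}\big\|\|Q_{L,j}\Box_ku\|_2\big\|_{\ell^q(I_N)},\\
\|f\|_{\cN_N}&=\sup_{\omega\in\R}\big\|\|e^{i\omega t}f\|_{Y_k^*}\big\|_{\ell^q(I_N)},
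\end{align*}
and
\begin{equation}\label{X}
\|u\|_{X^s}=\big\|N^s\|u\|_{X_N}\big\|_{\ell^q_N},\qquad\|f\|_{\cN^s}=\big\|N^s\|f\|_{\cN_N}\big\|_{\ell^q_N}.
\end{equation}
The Banach space $X^s$ consists of those $u$ with finite norm that vanish for $t<0$ and have every $\Box_ku$ in $C([0,\infty);L^2)$. Translation invariance gives $\|\nabla u\|_{X_N}\ls N\|u\|_{X_N}$. By Lemma \ref{mod}(a),(b),
\begin{equation}\label{blocks}
\big\|\|Q_{L,j}\Box_ku\|_{Z_k}\big\|_{\ell^q(I_N)}\ls\la j\ra^{-1}\|u\|_{X_N},\qquad L\ge1,\ j\in\Z .
\end{equation}

\begin{prop}\label{lin}
$\|G_\nu\phi+\A_\nu f\|_{X_N}\ls\big\|\|\Box_k\phi\|_2\big\|_{\ell^q(I_N)}+\|f\|_{\cN_N}$.
\end{prop}

\begin{proof}
Let $y_\nu=\Box_k(G_\nu\phi+\A_\nu f)$. Its $Y_k$ norm is bounded in Lemma \ref{duh}. Duality and Lemma \ref{mod}(d) give $\|y_0\|_{V^2}\ls\|\Box_k\phi\|_2+\|f\|_{Y_k^*}$. Moreover,
\[
y_\nu(t)=y_0(t)+\int_0^\infty\nu\Delta e^{\nu h\Delta}S(h)y_0(t-h)\,dh .
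\]
The map $y\mapsto S(h)y(\cdot-h)$ preserves the $V^2$ norm. For $k\notin I_1$, the operator $\nu\Delta e^{\nu h\Delta}$ has norm $O(\nu|k|^2e^{-c\nu h|k|^2})$ on $L^2$ functions localized at $k$. Hence $\|y_\nu\|_{V^2}\ls\|y_0\|_{V^2}$ for these $k$.

Finally, let $j\ne0$. Dividing by $i\sigma+\nu|\xi|^2$ and using the dual of Lemma \ref{mod}(a), we get
\[
|j|L\|Q_{L,j}y_\nu\|_2\ls L^{1/2}\|\Box_k\phi\|_2+\|Q_{L,j}\Box_kf\|_2\ls L^{1/2}\big(\|\Box_k\phi\|_2+\|e^{-ijLt}f\|_{Y_k^*}\big).
\]
Take the $\ell^q(I_N)$ norm.
\end{proof}

We also need two standard estimates.

\begin{lem}\label{V2}
Let $K\ge1$ and $0<p<1/2$. If $u,u'$ have spectra in cubes of side $O(K)$ centered at $Kc,Kc'$, then
\[
\|u\|_{L^4_tL^\infty_x}\ls K^{\frac{n-1}2}\|u\|_{V^2},\qquad\|uu'\|_2\ls K^{\frac{n-2}2}\la c-c'\ra^{-p}\|u\|_{V^2}\|u'\|_{V^2}.
\]
\end{lem}

\begin{proof}
Consider first free waves of unit mass. The Strichartz and Bernstein inequalities bound their $L^4_tL^\infty_x$ and $L^4$ norms by $CK^{(n-1)/2}$ and $CK^{(n-2)/4}$. Bourgain's bilinear estimate (\cite{Bo}; see also \cite[Section 1]{Be}) and Galilean invariance bound their product in $L^2$ by $CK^{(n-2)/2}\la c-c'\ra^{-1/2}$.

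Let $\|u\|_{V^2}=\|u'\|_{V^2}=1$. By \cite[Proposition 2.5]{HHK}, $u=\sum_{j\ge0}u_j$, where $S(-t)u_j$ is a step function with $O(4^j)$ steps, each of $L^2$ norm $O(2^{-j})$. The same holds for $u'$, and we may project the pieces to the given cubes. Thus $\|u_j\|_{L^4_tL^\infty_x}\ls2^{-j/2}K^{(n-1)/2}$ and
\[
\|u_ju'_{j'}\|_2\ls K^{(n-2)/2}\min\big(\la c-c'\ra^{-1/2},2^{-(j+j')/2}\big).
\]
Sum over $j,j'$.
\end{proof}

If each $u_k$ is localized at $k$, almost orthogonality gives
\begin{equation}\label{orth}
\Big\|\sum_ku_k\Big\|_{V^2}^2\ls\sum_k\|u_k\|_{V^2}^2 .
\end{equation}

\section{Nonlinear estimates}

Write $u^{(+1)}=u$ and $u^{(-1)}=\bar u$. Let $m\ge3$ be odd, and let $\iota_0=-1,\iota_1,\dots,\iota_m$ be signs with sum zero. For dyadic $N_1\ge\dots\ge N_m$ we estimate
\[
\Pi=\prod_{i=1}^m(P_{N_i}u_i)^{(\iota_i)}
\]
in $\cN_{N_0}$. The norm vanishes unless $N_0\ls N_1$, which we assume.

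\subsection{The cubic terms}

Let $m=3$. For dyadic $1\le D\ls N_1$ put $M_i=\min(N_i,D)$. Let $\Gamma$ be the set of $(k_0,\dots,k_3)\in(\Z^n)^4$ with
\[
\la k_i\ra\sim N_i,\qquad\sum_i\iota_ik_i=0,\qquad D\le1+\max_{i,j}|k_i-k_j|<2D .
\]
Let $\Omega=\sum_i\iota_i|k_i|^2$, and let $\Gamma_\omega\subset\Gamma$ be defined by $|\Omega-\omega|\le CD$, with $C$ a fixed large constant. For sequences $f_1,f_2,f_3$ put
\[
R_\omega(k_0)=\sum_{k_1,k_2,k_3:\ (k_0,\dots,k_3)\in\Gamma_\omega}f_1(k_1)f_2(k_2)f_3(k_3).
\]

\begin{lem}\label{count}
For every finite nonempty $\mathcal O\subset\R$,
\[
\Big\|\Big(\frac1{\#\mathcal O}\sum_{\omega\in\mathcal O}|R_\omega|^2\Big)^{1/2}\Big\|_{\ell^q}\ls\Big(\frac{N_1}{N_0}\Big)^\beta(M_2M_3)^{s_q}\prod_{i=1}^3\|f_i\|_{\ell^q}.
\]
\end{lem}

\begin{proof}
By multilinear interpolation it suffices to treat $q=1,2,\infty$. The case $q=1$ is trivial. For $q=2,\infty$ it suffices to bound each $R_\omega$.

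Fix two of the four points. Call the others $k_i,k_j$, and suppose $N_j\le N_i\sim N_1$. The point $k_j$ determines $k_i$ and lies in a cube of side $O(M_j)$. If $\iota_i=-\iota_j$, then $k_i-k_j$ is fixed, and $k_j$ lies in a slab of width $O(D/\la k_i-k_j\ra)$. If $\iota_i=\iota_j$, then $c=(k_i+k_j)/2$ is fixed, and $k_j$ lies in a shell
\[
\big||k_j-c|^2-a\big|\ls D,\qquad|k_j-c|\ls D .
\]
It follows that
\begin{equation}\label{pair}
\#\{(k_i,k_j)\}\ls M_j^{n-1}\qquad\text{if }N_j\ll N_1\text{ or }\iota_i=\iota_j .
\end{equation}
Indeed, if $N_j\ll N_1$, then $|k_i-k_j|\sim D$, and the slab or shell has thickness $O(1)$. Otherwise $M_j\sim D$, and the unit neighborhood of the shell has volume $O(D^{n-1})$, because $n\ge2$.

\emph{The case $q=2$.} At most two of the four $N_j$ are $\ll N_1$. If two are, pair each of these indices with one of the other two. Otherwise pair indices of equal sign. Then \eqref{pair} applies to both pairs $\{a,b\}$ and $\{c,d\}$, and the product of the two counts is $O((M_2M_3)^{n-1})$. Hence
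\[
\sum_{\Gamma_\omega}|f_0f_1f_2f_3|\le\Big(\sum_{\Gamma_\omega}|f_af_b|^2\Big)^{\frac12}\Big(\sum_{\Gamma_\omega}|f_cf_d|^2\Big)^{\frac12}\ls(M_2M_3)^{\frac{n-1}2}\prod_{i=0}^3\|f_i\|_{\ell^2}.
\]

\emph{The case $q=\infty$.} Fix $k_0$. Since $M_3\le M_2$, it suffices to show that $R_\omega(k_0)$ has $O((N_1/N_0)M_2^{n-1}M_3^n)$ terms. If $N_2\ll N_1$ or $\iota_1=\iota_2$, fix $k_3$ and use \eqref{pair}. Otherwise $M_2\sim D$ and $|k_1-k_2|=|k_3-k_0|$. By the slab bound, the number of terms is at most a constant times
\[
\sum_{k_3}\frac{D^n}{\la k_3-k_0\ra}\ls\frac{D^nM_3^n}{M_0}.
\]
To see this, use $\la k_3-k_0\ra\sim N_0$ if $N_0\gg N_3$, and $\sum\la k_3-k_0\ra^{-1}\ls M_3^{n-1}$ otherwise. Finally, $D/M_0\ls N_1/N_0$.
\end{proof}

\begin{prop}\label{cubic}
For $m=3$ and every $\eta>0$,
\[
\|\Pi\|_{\cN_{N_0}}\ls\Big(\frac{N_1}{N_0}\Big)^\beta\sum_D\frac{(M_2M_3)^{s_q+\eta}}D\prod_{i=1}^3\|u_i\|_{X_{N_i}}.
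\]
The sum is over dyadic $1\le D\ls N_1$. Only $D\sim N_1$ occurs unless $N_0\sim N_3\sim N_1$.
\end{prop}

\begin{proof}
Normalize $\|u_i\|_{X_{N_i}}=1$. We must bound $\sum_{k\in I_{N_0}}|\la e^{i\omega t}\Pi,w_k\ra|$, where $\|\|w_k\|_{Y_k}\|_{\ell^{q'}}\le1$. Expand $\Pi$ into the pieces $v_i=\Box_{k_i}u_i$, and put $k_0=\sum_{i\ge1}\iota_ik_i$. Only $k=k_0+e$ with $|e|_\infty\le4$ contributes. Fix $e$ and write $v_0=w_{k_0+e}$. For each $D$ we have to estimate
\[
\sum_\Gamma\Big|\iint e^{i\omega t}\prod_{i=0}^3v_i^{(\iota_i)}\,dx\,dt\Big| .
\]
The stated restriction on $D$ is necessary for $\Gamma\ne\emptyset$. We omit the lattice index from the norms $Z$ and $Y$.

The four points form a parallelogram. So they split into two pairs, each with $\la k_i-k_j\ra\sim D$. By Proposition \ref{bil}, any functions $v_i'$ localized like the $v_i$ satisfy
\begin{equation}\label{four}
\Big\|\prod_iv_i'\Big\|_1\ls D^{-1}\prod_i\|v_i'\|_Z,\qquad\Big\|\prod_iv_i'\Big\|_1\ls D^{-1/2}\|v_l'\|_2\prod_{i\ne l}\|v_i'\|_Z .
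\end{equation}
In the second bound the partner of $v_l'$ is placed in $L^\infty$.

Let $J=(M_2M_3)^{2n}$ and write $v_i=\sum_{|j|\le J}Q_{D,j}v_i+v_i^{\rm hi}$. By Lemma \ref{mod}(b), the first part has $Z$ norm $O(\log(2J)\|v_i\|_Y)$. Also $\|v_i^{\rm hi}\|_2\ls(JD)^{-1/2}\|v_i\|_Y$. Each value of $k_0$, and each value of $k_1$, occurs in $O((M_2M_3)^n)$ elements of $\Gamma$. By \eqref{four} and H\"older's inequality, the terms containing some $v_i^{\rm hi}$ contribute at most
\[
CD^{-1}J^{-1/2}(M_2M_3)^n\log^3(2J)=CD^{-1}\log^3(2J).
\]

It remains to treat the products of $Q_{D,j_i}v_i$ with all $|j_i|\le J$. Suppose $\sum\iota_i\xi_i=0$ and $\xi_i=k_i+O(1)$. Since $\sum\iota_i=0$,
\[
\sum\iota_i|\xi_i|^2=\sum\iota_i|\xi_i-k_1|^2=\Omega+O(D).
\]
So the integral vanishes unless $(k_0,\dots,k_3)\in\Gamma_{\omega(\mathbf j)}$, where $\omega(\mathbf j)=\omega+D\sum\iota_ij_i$.

Fix $j_1,j_2,j_3$ and put $f_i(k_i)=\|Q_{D,j_i}v_i\|_Z$. By \eqref{blocks}, $\|f_i\|_{\ell^q}\ls\la j_i\ra^{-1}$. By \eqref{four}, Lemma \ref{mod}(b) and Lemma \ref{count}, the range $H\le|j_0|<2H$ contributes at most a constant times
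\begin{align*}
\frac1D\sum_{k_0}\sum_{j_0}\|Q_{D,j_0}v_0\|_ZR_{\omega(\mathbf j)}(k_0)
&\ls\frac1D\sum_{k_0}\|v_0\|_Y\Big(\frac1H\sum_{j_0}R_{\omega(\mathbf j)}(k_0)^2\Big)^{1/2}\\
&\ls\Big(\frac{N_1}{N_0}\Big)^\beta\frac{(M_2M_3)^{s_q}}{D\la j_1\ra\la j_2\ra\la j_3\ra}.
\end{align*}
The term $j_0=0$ obeys the same bound. Summation over dyadic $H\le J$ and over $j_1,j_2,j_3$ costs $\log^4(2J)\ls(M_2M_3)^\eta$.
\end{proof}

\subsection{The power term}

\begin{prop}\label{power}
Let $\delta\ge2$, $m=2\delta+1$ and $\kappa=\max\{(n-1)/q',\,n/q'-1/\delta\}$. Then
\[
\|\Pi\|_{\cN_{N_0}}\ls\Theta\prod_{i=2}^mN_i^\kappa\prod_{i=1}^m\|u_i\|_{X_{N_i}},
\]
with $\Theta=N_2^\eta$ for any $\eta>0$. If $\delta\ge3$ and $q'<\delta$, one may take $\Theta=(N_m/N_1)^\eta$ for some $\eta>0$.
\end{prop}

\begin{proof}
Fix $\omega$ and functions $v_{i,k}$ localized at $k\in I_{N_i}$, with $\|v_{0,k}\|_{Y_k}\le1$ and $\|v_{i,k}\|_{E_k}\le1$ for $i\ge1$. Put
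\[
U_i=\sum_ka_i(k)v_{i,k}^{(\iota_i)},\qquad\Lambda(a_0,\dots,a_m)=\iint e^{i\omega t}\prod_{i=0}^mU_i\,dx\,dt .
\]
It suffices to bound this multilinear form on $\ell^{q'}\times(\ell^q)^m$. We do so for $1/q'=0$, $1/\delta$ and $1$. The proposition then follows by interpolation.

\emph{The case $q=1$.} Place four factors in $L^4$ and the rest in $L^\infty$. The indices $k_1,\dots,k_m$ determine $k_0$ up to $O(1)$ choices, so the norm of $\Lambda$ is $O(1)$.

\emph{The case $q'=\delta$.} By Bernstein's inequality, Lemma \ref{V2} and \eqref{orth},
\begin{align*}
\|U_ih\|_{L^a_tM^0_{2,1}}&\ls\|a_i\|_{\ell^1}\|h\|_{L^a_tM^0_{2,1}},&&1\le a\le\infty,\\
\|U_ih\|_{L^b_tL^2_x}&\ls N_i^{(n-1)/2}\|a_i\|_{\ell^2}\|h\|_{L^a_tL^2_x},&&1/b=1/a+1/4\le1 .
\end{align*}
For $N_i=1$ the second bound uses the $Z_k$ norms instead of $V^2$. Bilinear Riesz--Thorin interpolation, with parameter $2/\delta$, gives
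\[
\|U_ih\|_{L^b_tM^0_{2,q}}\ls N_i^{(n-1)/\delta}\|a_i\|_{\ell^q}\|h\|_{L^a_tM^0_{2,q}},\qquad\frac1b=\frac1a+\frac1{2\delta}\le1 .
\]
Start from $U_1\in L^\infty_tM^0_{2,q}$ and apply this $2\delta$ times. The product lies in $L^1_tM^0_{2,q}$, and we pair it with $U_0\in L^\infty_tM^0_{2,q'}$. This gives the bound with $\Theta=1$.

\emph{The case $q=\infty$.} We may assume that $a_0$ is supported at one point $k$ and that all $|a_i|\le1$. Then $\|U_0\|_\infty\ls1$ and $\|U_i\|_\infty\ls N_i^n$. Let $K=N_4$. For $1\le i\le4$ and $c\in\Z^n$, let $U_{i,c}$ be the part of $U_i$ with lattice index in $Kc+[0,K)^n$. For $0<p<1/2$,
\[
\|U_{i,c}U_{j,c'}\|_2\ls K^{n+(n-2)/2}\la c-c'\ra^{-p}.
\]
This follows from Lemma \ref{V2} and \eqref{orth} if $K\ge2$, and from Proposition \ref{bil} if $K=1$.

Only $c_4=O(1)$ and $\iota_1c_1+\iota_2c_2+\iota_3c_3=k/K+O(1)$ contribute. Pair the factors $1,3$ and the factors $2,4$, and note that $\la c_2-c_4\ra\sim N_2/K$. For fixed $c_3$,
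\[
\sum_{c_1,c_2}\la c_1-c_3\ra^{-p}\ls(N_2/K)^n(K/N_1)^p .
\]
Indeed, $\la c_1-c_3\ra\sim N_1/K$ if $N_1\gg N_2$. Otherwise $c_1$ runs, with bounded multiplicity, over a cube of side $O(N_2/K)$. There are $O((N_3/K)^n)$ values of $c_3$, so
\[
|\Lambda|\ls K^{-2}\Big(\frac{K^2}{N_1N_2}\Big)^p\prod_{i=2}^mN_i^n\le\Big(\frac{N_2}{N_1}\Big)^p\Big(\frac K{N_2}\Big)^{2p-\frac2\delta}\Big(\frac{N_m}K\Big)^{\frac1\delta}\prod_{i=2}^mN_i^{n-\frac1\delta}.
\]
Take $p$ close to $1/2$. The factor in front of the last product is at most $(N_m/N_1)^\eta$ for some $\eta>0$ if $\delta\ge3$, and at most $N_2^{1-2p}$ if $\delta=2$.
\end{proof}

\section{Global well-posedness for $n\ge2$}

Let $\mathcal M(u_1,\dots,u_m)$ be one of the expressions $u_1\bar u_2\partial_ju_3$, $u_1(\partial_j\bar u_2)u_3$ or $\alpha u_1\bar u_2\cdots u_{2\delta+1}$. We define it as the sum of its dyadic pieces $\mathcal M(P_{N_1}u_1,\dots,P_{N_m}u_m)$, each of which is a forcing term.

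\begin{prop}\label{nonlin}
Let $(s,q)$ be admissible and let $r$ be allowed. Then
\[
\|\mathcal M(u_1,\dots,u_m)\|_{\cN^r}\ls\sum_i\|u_i\|_{X^r}\prod_{j\ne i}\|u_j\|_{X^s},
\]
even if each $\cN_{N_0}$ norm on the left is replaced by the sum of the norms of the dyadic pieces. If $r\le s$, the sum over $i$ may be replaced by any one of its terms.
\end{prop}

\begin{proof}
Relabel so that $N_1\ge\dots\ge N_m$. We claim that the $\cN_{N_0}$ norm of a piece is at most
\begin{equation}\label{piece}
C\vartheta\Big(\frac{N_1}{N_0}\Big)^\beta\|u_1\|_{X_{N_1}}\prod_{i\ge2}N_i^s\|u_i\|_{X_{N_i}} .
\end{equation}
Here $\vartheta=N_2^{-\eta}+\one_{N_0\sim N_m\sim N_1}$ for some $\eta>0$, with one exception: for the power term with equality in (A3), $\vartheta=(N_m/N_1)^\eta$.

For cubic terms use Proposition \ref{cubic} with $s_q+2\eta\le s$. The derivative costs $O(N_1)$, which is cancelled when $D\sim N_1$. If all frequencies are comparable, (A1) gives
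\[
N_1\sum_{D\ls N_1}D^{2(s_q+\eta)-1}\le N_1\sum_{D\ls N_1}D^{2s-1}D^{-2\eta}\ls N_1^{2s}.
\]
For the power term with $\delta\ge2$ use Proposition \ref{power}. If (A3) is strict, then $s>\kappa$. If it is an equality, (A2) forces $\delta\ge3$ and $q'<\delta$. This proves \eqref{piece}.

For fixed $N_0,N_1$ we have $\sum_{N_2,\dots,N_m}\vartheta\ls1$. After multiplication by $N_0^r$, we are left with the kernel $(N_0/N_1)^{r-\beta}\one_{N_0\ls N_1}$ acting on the sequence $N_1^r\|u_1\|_{X_{N_1}}$. It is bounded on $\ell^q$ if $r>\beta$. If $r=\beta$, the exceptional case does not occur. Then $N_0\ll N_1$ forces $N_2\sim N_1$, so $\sum\vartheta\ls N_1^{-\eta/2}$, which supplies the missing decay.

The last assertion follows from $N_1^rN_i^s\le N_1^sN_i^r$ for $r\le s$.
\end{proof}

By Proposition \ref{lin}, the series defining $\A_\nu F(u)$ converges in each $X_N$, with partial sums bounded in $X^s$. Applying $\partial_t-(\nu+i)\Delta$ shows that the series for $F(u)$ converges in distributions. This is the meaning of $F(u)$ for $u\in X^s$. It agrees with the pointwise product for smooth $u$.

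\begin{proof}[Proof of Theorem \ref{th1}]
Let $\Phi_\nu(u)=G_\nu u_0+\A_\nu F(u)$. On a ball of radius $\varrho\le1$ in $X^s$, Propositions \ref{lin} and \ref{nonlin} give
\begin{align*}
\|\Phi_\nu(u)\|_{X^r}&\ls\|u_0\|_{M^r_{2,q}}+\varrho^2\|u\|_{X^r},\\
\|\Phi_\nu(u)-\Phi_\nu(u')\|_{X^r}&\ls\varrho^2\|u-u'\|_{X^r}\qquad(r\le s).
\end{align*}
Take $r=s$ and $\varrho=C\varepsilon$. For small $\varepsilon$, $\Phi_\nu$ is a contraction of the ball, uniformly in $\nu$. For general $r$, the first estimate bounds the Picard iterates in $X^r$, and the bound passes to the limit. The second estimate gives, for two solutions,
\begin{equation}\label{lip}
\|u_\nu-u_\nu'\|_{X^r}\ls\|u_0-u_0'\|_{M^r_{2,q}}\qquad(r\le s).
\end{equation}
This includes the Lipschitz bound in $X^s$.
\end{proof}

\section{Limit behavior as $\nu\to0$}

\begin{proof}[Proof of Theorem \ref{th2}]
(i) Band-limited data are dense because $q<\infty$. In view of \eqref{lip} and the uniform contraction, it suffices to prove the assertions for each Picard iterate with band-limited data. Denote the iterates by $u_\nu^{(j)}$ and $v^{(j)}$, starting from zero. For fixed $j$ their spectra lie in a fixed ball, and they are bounded in $L^4\cap L^\infty$.

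Suppose that $u_\nu^{(j)}\to v^{(j)}$ in $L^4$ as $\nu\to0$. By the inequalities of Bernstein and H\"older, $f_\nu=F(u_\nu^{(j)})$ tends to $f=F(v^{(j)})$ in $L^{4/3}$. We have the identity
\[
u_\nu^{(j+1)}-e^{\nu t\Delta}v^{(j+1)}=\A_\nu\big(f_\nu-e^{\nu t\Delta}f\big).
\]
By dominated convergence, $e^{\nu t\Delta}f\to f$ in $L^{4/3}$. So Lemma \ref{str} shows that the left side tends to zero in $L^\infty_tL^2_x\cap L^4$. Since $e^{\nu t\Delta}v^{(j+1)}\to v^{(j+1)}$ in $L^4$, the induction continues. This proves \eqref{unif}. Lemma \ref{str} also gives
\[
\Big\|\int_{t_1}^{t_2}S(-t)f\,dt\Big\|_2\ls_j\|\one_{[t_1,t_2]}f\|_{4/3},
\]
so $S(-t)v^{(j+1)}(t)$ converges as $t\to\infty$. Convergence on $[0,T]$ follows from \eqref{unif}, because $v([0,T])$ is compact in $M^s_{2,q}$.

(ii) First let $\theta=1$, and put
\[
z=\A_\nu\big(\one_{[0,T]}(F(u_\nu)-F(v)+\nu\Delta v)\big).
\]
Then $z=u_\nu-v$ on $[0,T]$. Since $Y_k\subset L^\infty_tL^2_x$, Theorem \ref{th1} gives
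\[
\|\one_{[0,T]}\Delta v\|_{\cN^r}\ls T\|v\|_{X^{r+2}}\ls T\|u_0\|_{M^{r+2}_{2,q}}.
\]
By Lemma \ref{mod}(c), the time cutoff is bounded on each $\cN_N$, so $z\in X^r$. On $[0,T]$, the difference $F(u_\nu)-F(v)$ is a sum of terms $\mathcal M$ with one argument $z$ and the others $u_\nu$ or $v$. Hence
\[
\|z\|_{X^r}\ls\varepsilon^2\|z\|_{X^r}+\nu T\|u_0\|_{M^{r+2}_{2,q}},
\]
and the first term can be absorbed.

Now let $\theta<1$. If $\nu T\ge1$, the claim follows from Theorem \ref{th1}. Otherwise let $K=(\nu T)^{-1/2}$, and restrict $\hat u_0$ to the cubes with $\la k\ra\le K$. Apply the case $\theta=1$ to the truncated datum and use \eqref{lip}. This gives the bound
\[
C(K^{-2\theta}+\nu TK^{2-2\theta})\|u_0\|_{M^{r+2\theta}_{2,q}}=2C(\nu T)^\theta\|u_0\|_{M^{r+2\theta}_{2,q}}.\qedhere
\]
\end{proof}

Corollary \ref{cor} follows by applying both theorems to the admissible pair $(1/2,1)$, with $r=s$ and with $r=0$. The required smallness comes from
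\[
\|u_0\|_{M^{1/2}_{2,1}}\ls K^{(n+1)/2}\|u_0\|_2+K^{1/2-s}\|u_0\|_{M^s_{2,1}},\qquad K\ge1 .
\]

\section{Norm inflation outside the admissible range}

We justify approximate solutions by a Cauchy--Kowalevski argument, with a decreasing radius of analyticity as in \cite{Ch}. Given $N\ge1$ and $|\xi_0|\le N$, let $d_k=|k-\xi_0|/N$ and
\[
\|f\|_{(\rho)}=\sum_ke^{\rho d_k}\|\Box_kf\|_2,\qquad\|f\|_{(\rho)}'=\sum_k(1+d_k)e^{\rho d_k}\|\Box_kf\|_2\le\|f\|_{(\rho+1)} .
\]
Uniformly for $0\le\rho\le N$ and for fixed odd $m$,
\begin{equation}\label{alg}
\|f_1\bar f_2f_3\cdots f_m\|_{(\rho)}\ls\prod_i\|f_i\|_{(\rho)},\qquad\|\nabla f\|_{(\rho)}\ls N\|f\|_{(\rho)}' .
\end{equation}

\begin{lem}\label{CK}
For each $R\ge1$ there are $\rho_0,C_R\ge1$ with the following property. Let $N\ge\rho_0$ and $T(NA^2+A^{2\delta})\le R$. Let $y\in C([0,T];L^2)$ be band-limited, and put $\mathcal E_\nu=G_\nu y(0)+\A_\nu F(y)-y$. Suppose that on $[0,T]$
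\[
\|y\|_{(\rho_0+1)}\le A,\qquad\|\mathcal E_\nu\|_{(\rho_0+1)}\le\zeta\le A/C_R .
\]
Then \eqref{GL} has a solution $u\in C([0,T];H^\infty)$ with $u(0)=y(0)$ and $|u-y|\le C_R\zeta$.
\end{lem}

\begin{proof}
Let $\lambda=\rho_0/(2T)$ and $\rho=\rho(t)=\rho_0-\lambda t$. Define
\[
\|z\|_*=\sup_{t\le T}e^\rho\|z\|_{(\rho)}+\lambda\int_0^Te^\rho\|z\|_{(\rho)}'\,dt .
\]
The weight $e^{\rho(1+d_k)}$ decays at the rate $\lambda(1+d_k)$, and $G_\nu$ is an $L^2$ contraction. Hence $\|\A_\nu f\|_*\le2\int_0^Te^\rho\|f\|_{(\rho)}dt$. If $\|z_1\|_*,\|z_2\|_*\le A$, then \eqref{alg} gives
\[
\|F(y+z_1)-F(y+z_2)\|_{(\rho)}\ls(NA^2+A^{2\delta})\|z_1-z_2\|_{(\rho)}'+NA\|z_2\|_{(\rho)}'\|z_1-z_2\|_{(\rho)} .
\]
So $z\mapsto\mathcal E_\nu+\A_\nu(F(y+z)-F(y))$ has Lipschitz constant $O(R/\rho_0)$ on this ball. Take $\rho_0$ to be a large multiple of $R$. Since $\|\mathcal E_\nu\|_*\le(1+\rho_0)e^{\rho_0}\zeta$, there is a fixed point with $\|z\|_*\ls_R\zeta$. Put $u=y+z$.
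\end{proof}

As $y$ is band-limited, $\mathcal E_\nu\to\mathcal E_0$ when $\nu\to0$. It therefore suffices to estimate $\mathcal E_0$ and to choose $\nu_0$ last.

Fix $0\le\varphi\in C_c^\infty(\{|x|<1\})$ with integral one. Let $w^K$ denote a smooth truncation of $w$ to frequencies $|\xi|\ls K$. For $f$ in a bounded subset of $\mathscr S$ and $L\ge1$,
\begin{equation}\label{dil}
\|f(L\,\cdot)\|_{M^r_{2,q}}\ls L^{r-n/q'}\qquad\text{if }r\ge0\text{ or }r>-n/q .
\end{equation}
Given $0<\varepsilon<1$ and $B>1$, we construct solutions with initial norm $O(\varepsilon)$ and with norm $\gtrsim\varepsilon B$ at an arbitrarily small time. These two constants will not depend on $\varepsilon$ or $B$, so Theorem \ref{th3} follows.

\begin{proof}[Proof of Theorem \ref{th3}, cases {\rm(a)} and {\rm(c)}]
In case (a), choose a unit vector $e$ such that $\mu=i(\lambda_1+\lambda_2)\cdot e$ has positive real part. Let $N\to\infty$ and set
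\[
p=1,\qquad\xi_0=Ne,\qquad L=1,\qquad a=\varepsilon N^{-s}.
\]
In case (c), let $L\to\infty$ and set
\[
\mu=\alpha,\qquad p=\delta,\qquad\xi_0=0,\qquad a=\varepsilon L^{n/q'-s},\qquad N=a^{2\delta-2}.
\]
In both cases $L=o(N)$, and $\Lambda=Na^2$ satisfies $L^2=o(\Lambda)$.

Fix $\phi\in C_c^\infty$ with $0\le\phi\le1$ and $\phi=1$ on the unit ball. The function
\[
w(\tau,x)=\phi\,\big(1-2p\tau\phi^{2p}\Re\mu\big)^{-\mu/(2p\Re\mu)}
\]
solves $w_\tau=\mu|w|^{2p}w$. Choose $\tau_0<(2p\Re\mu)^{-1}$ such that the constant value of $w(\tau_0)$ on the unit ball has modulus $B$. Let $K=(N/L)^{1/2}$, $T=\tau_0/\Lambda$, and
\[
y=a\,e^{i(\xi_0\cdot x-|\xi_0|^2t)}w^K\big(\Lambda t,L(x-2\xi_0t)\big).
\]
We have $w^K\to w$ in $C^1([0,\tau_0];\mathscr S)$. By \eqref{dil}, $y_t-i\Delta y-F(y)=o(a\Lambda)$ in $M^0_{2,1}$. Indeed, the terms of size $a\Lambda$ cancel up to the truncation error. The other terms are $O(aL^2+a^3L)$ and, in case (a), $O(a^{2\delta+1})$.

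For any fixed $\rho_0$, the weights $e^{(\rho_0+1)d_k}$ tend to one on the spectra of $y$ and $F(y)$. So Lemma \ref{CK} applies with $A$ a fixed multiple of $a$, with $R$ fixed, and with $\zeta=o(a)$. Thus $u-y=o(a)$ uniformly.

Let $h=e^{i\xi_0\cdot x}L^n\varphi(L(x-2\xi_0T))$. Directly in case (a), and by \eqref{dil} in case (c),
\[
\|y(0)\|_{M^s_{2,q}}\ls\varepsilon,\qquad\|h\|_{M^{-s}_{2,q'}}\ls a/\varepsilon .
\]
Since $|\la u(T),h\ra|=a(B+o(1))$, we get $\|u(T)\|_{M^s_{2,q}}\gtrsim\varepsilon B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}, case {\rm(b)}]
Here $q>1$. After permuting and reflecting coordinates, $\mu=i(2\lambda_1+\lambda_2)\cdot e_1$ has positive real part. Write $x=(x_1,x')$.

We first find a band-limited $\phi\in\mathscr S$ with $\|\phi\|_{M^s_{2,q}}\ls\varepsilon$ and $\int|\phi(x_1,0)|^2dx_1$ as large as we wish. Take
\[
\phi=\varepsilon\sum_{j=1}^Jj^{-1}g_1(x_1)g_2(2^jx')\quad(q\le2),\qquad\phi=\varepsilon\sum_{j=1}^Jj^{-1/2}2^{j/2}g_3(2^jx)\quad(q>2).
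\]
Each $\hat g_i$ is smooth, nonnegative, nonzero and supported in an annulus. Since $s\le s_q$, the norms are $O(\varepsilon\|j^{-1}\|_{\ell^q})$ and $O(\varepsilon\|j^{-1/2}\|_{\ell^q})$. The traces of the summands on $x'=0$ have nonnegative Fourier transforms. So in both cases the line integral is $\gtrsim\varepsilon^2\log J$.

Choose $J$ and $\tau_0$ such that
\[
\exp\Big(\frac{\Re\mu}2\int_{-\tau_0}^{\tau_0}|\phi(x_1,0)|^2dx_1\Big)\ge B .
\]
The function
\[
w(\tau,x)=L^{n/q'}\varphi\big(L(x-(2\tau-\tau_0)e_1)\big)\exp\Big(\mu\int_0^\tau|\phi(x-2\tau'e_1)|^2d\tau'\Big)
\]
solves $w_\tau+2\partial_1w=\mu|\phi|^2w$. Let $h_0=L^n\varphi(L(x-\tau_0e_1))$, and fix $L$ so large that $|\la w(\tau_0),h_0\ra|\gtrsim BL^{n/q'}$.

Fix an integer $l>s$. Let $\Phi$ be the Taylor polynomial in $t$, of degree $l$, of the formal solution with $\nu=0$ and datum $\phi$. Its coefficients are band-limited Schwartz functions, and $\Phi_t-i\Delta\Phi-F(\Phi)=O(t^l)$. Let $N\to\infty$ through integers, and put
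\begin{gather*}
\xi_0=0,\qquad a=\varepsilon N^{-s},\qquad K=N^{1/2},\qquad T=\tau_0/N,\\
z=a\,e^{i(Nx_1-N^2t)}w^K(Nt,x),\qquad y=\Phi+z .
\end{gather*}
On $[0,T]$ we have $\Phi-\phi=O(1/N)$, and $a\to0$. The transport equation therefore gives, in $M^0_{2,1}$,
\[
y_t-i\Delta y-F(y)=iN(\lambda_1\cdot e_1)\phi^2\bar z+o(Na).
\]
In the Duhamel integral of the first term, the time phase is $e^{it'(|\xi|^2+N^2)}$, while the amplitude varies on the time scale $1/N$. One integration by parts bounds this integral by $O(a/N)$. Hence $\mathcal E_0=o(a)$ in $M^0_{2,1}$.

All spectra lie in $|\xi|\ls N$, so $\|\mathcal E_0\|_{(\rho_0+1)}=o(a)$ for any fixed $\rho_0$. Also $\|y\|_{(\rho_0+1)}\to\|\phi\|_{(0)}$. Lemma \ref{CK}, with $A=2\|\phi\|_{(0)}$, gives a solution with $u-y=o(a)$ uniformly.

Let $h=e^{iNx_1}h_0$. For large $N$ we have $\la\Phi(T),h\ra=o(a)$, and so
\[
\|y(0)\|_{M^s_{2,q}}\ls\varepsilon,\qquad\|h\|_{M^{-s}_{2,q'}}\ls N^{-s}L^{n/q'},\qquad|\la u(T),h\ra|\gtrsim aBL^{n/q'}.
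\]
Thus $\|u(T)\|_{M^s_{2,q}}\gtrsim\varepsilon B$.
\end{proof}

\footnotesize
\begin{thebibliography}{99}
\bibitem{Be} I. Bejenaru, A new resolution space for nonlinear Schr\"odinger equations and applications, arXiv:2606.13927.
\bibitem{Bo} J. Bourgain, Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity, Internat. Math. Res. Notices (1998), 253--283.
\bibitem{Ch} J.-Y. Chemin, Le syst\`eme de Navier--Stokes incompressible soixante dix ans apr\`es Jean Leray, S\'emin. Congr. {\bf 9}, Soc. Math. France, 2004, 99--123.
\bibitem{CCT} M. Christ, J. Colliander, T. Tao, Ill-posedness for nonlinear Schr\"odinger and wave equations, arXiv:math/0311048.
\bibitem{GRW} S. Guo, X. Ren, B. Wang, Local well-posedness for the derivative nonlinear Schr\"odinger equations with $L^2$ subcritical data, arXiv:1608.03136.
\bibitem{GH} Z. Guo, C. Huang, The inviscid limit for the Landau--Lifshitz--Gilbert equation in the critical Besov space, arXiv:1508.07118.
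\bibitem{HHK} M. Hadac, S. Herr, H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 26} (2009), 917--941; arXiv:0708.2011.
\bibitem{HWG} L. Han, B. Wang, B. Guo, Inviscid limit for the derivative Ginzburg--Landau equation with small data in higher spatial dimensions, arXiv:1004.1221.
\bibitem{He} F. Hern\'andez, A decomposition for the Schr\"odinger equation with applications to bilinear and multilinear estimates, arXiv:1507.07463.
\bibitem{HJ} Z. Huo, Y. Jia, Well-posedness and inviscid limit behavior of solution for the generalized 1D Ginzburg--Landau equation, J. Math. Pures Appl. {\bf 92} (2009), 18--51.
\bibitem{IPT} M. Ifrim, B. Pineau, D. Tataru, Global solutions for cubic quasilinear ultrahyperbolic Schr\"odinger flows, arXiv:2504.06230.
\bibitem{IT} M. Ifrim, D. Tataru, Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions, arXiv:2404.09970.
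\bibitem{Mi} S. Mizohata, On the Cauchy Problem, Academic Press, 1985.
\bibitem{W} B. Wang, Sharp global well-posedness for non-elliptic derivative Schr\"odinger equations with small rough data, arXiv:1012.0370.
\bibitem{WHH} B. Wang, L. Han, C. Huang, Global well-posedness and scattering for the derivative nonlinear Schr\"odinger equation with small rough data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 26} (2009), 2253--2281.
\bibitem{WW} B. Wang, Y. Wang, The inviscid limit for the derivative Ginzburg--Landau equations, J. Math. Pures Appl. {\bf 83} (2004), 477--502.
\end{thebibliography}
\end{document}
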